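\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of uniqueness for one-dimensional imitation models with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider processes indexed by $\mathbb Z$ in which each symbol is a noisy
copy of the symbol found at a random earlier site. De Santis and Piccioni
(arXiv:1508.00867) proved that such a process is unique in law exactly when
the matrices describing the noise are essentially irreducible and aperiodic.
We give a short and self-contained proof of their theorem. It is an induction
on the order of the correlation functions, which needs no coupling and no
information on the recurrence or transience of any random walk.
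\end{abstract}

\medskip
\noindent\textbf{keywords:} Chains with complete connections, Imitation
kernels, Correlation functions.

\section{Introduction and basic definitions}\label{intro}

The processes studied here are indexed by $\mathbb Z$ and take values in an
alphabet $G$, which is finite except in Section \ref{countable}. Fix a
probability distribution $\theta$ on the positive integers, with support
$\mathcal A$, and a stochastic matrix $P_{(k)}$ on $G$ for each
$k\in\mathcal A$. These data define the \emph{imitation kernel}
\begin{equation}\label{kern}
p(g\,|\,w_{-1},w_{-2},\ldots)=\sum_{k\in\mathcal A}\theta_k P_{(k)}(w_{-k},g).
\end{equation}
Thus a new symbol is produced by drawing a lag $k$ from $\theta$ and passing
the symbol $k$ sites back through $P_{(k)}$. We put
$\hat P=\sum_k\theta_kP_{(k)}$, and we let matrices act on functions by
$(Pf)(i)=\sum_jP(i,j)f(j)$.

Write $X_n$ for the coordinates on $G^{\mathbb Z}$. A law $\mu$ on
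$G^{\mathbb Z}$ is \emph{compatible} with $p$ if, for every $n$, the
conditional law of $X_n$ given the past is
$p(\cdot\,|\,X_{n-1},X_{n-2},\ldots)$. Equivalently,
\begin{equation}\label{compat}
E_\mu[f(X_n)\,F]=\sum_{k\in\mathcal A}\theta_k\,E_\mu[(P_{(k)}f)(X_{n-k})\,F]
\end{equation}
for every $n$, every bounded $f:G\to\mathbb R$ and every bounded function $F$
of finitely many coordinates to the left of $n$. The set of compatible laws
is denoted by $\mathcal G(p)$.

Compatible laws can be constructed from boundary conditions. For
$\mathbf w\in G^{\mathbb Z}$ and $r\in\mathbb Z$, let $\mu^{r,\mathbf w}$ be
the law of the process that equals $\mathbf w$ at the sites $n\le r$ and is
generated by $p$ at the sites $n>r$. It satisfies \eqref{compat} for $n>r$,
and both sides of \eqref{compat} are weakly continuous in $\mu$. So every
limit point of $\mu^{r,\mathbf w}$, as $r\to-\infty$, is compatible, and
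$\mathcal G(p)\ne\emptyset$ by compactness.

We say that \emph{uniqueness} holds if $\mathcal G(p)$ has a single element
$\mu$. In that case $\mu^{r,\mathbf w}\to\mu$ for every $\mathbf w$, again by
compactness. Moreover $\mu$ is stationary, because shifts preserve
$\mathcal G(p)$, and its single-site marginal is invariant for $\hat P$, by
\eqref{compat} with $F=1$.

General uniqueness criteria for kernels with infinite memory limit the
influence of the remote past, and most of them also require some positivity;
see \cite{Keane,CFF,JO,FM}, and \cite{GGT} for kernels with zeros. Positivity
and continuity alone are not enough \cite{BK}. The kernels \eqref{kern} may
vanish, and their memory may decay arbitrarily slowly. Nevertheless De Santis
and Piccioni, after treating a binary case in \cite{DP13}, showed in
\cite{DP} that uniqueness is decided by irreducibility and aperiodicity
conditions in which the tail of $\theta$ plays no role.

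Their proof, the only one known to us, first removes the inessential states
and reduces to $\gcd\mathcal A=1$. It then follows the sites of a finite
window back along their ancestral random walks. A quoted result of Boudiba on
the von Schelling process shows that two such walks either coalesce or move
infinitely far apart. This provides infinitely many non-overlapping stretches
of the surviving walks, on which all boundary conditions are coupled.

Our proof looks at a single stretch of fixed length. Suppose that two
compatible laws have the same correlations of order $m-1$, and let $M$ be the
supremum of the differences between their correlations of order $m$. When two
ancestral walks meet, the order drops and the difference vanishes. When they
do not meet, they behave as independent walks, and for independent walks the
noise contracts the difference. One inequality, \eqref{step1} below, accounts
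for both effects and leads to $M\le(1-\varepsilon/2)M$. The probability of
meeting is never estimated, and no preliminary reduction is needed.

Several ingredients are borrowed. The use of words of a common depth to build
a matrix with a positive column comes from \cite[Lemma 2 and Hypothesis
D]{DP}, and the contraction produced by such a column is the classical one of
Markov and Doeblin. The hierarchy of correlation functions and the comparison
of coalescing with independent walks are standard tools for the voter model
\cite{HL}. For voter models with negative bonds, ergodicity is reduced to a
single-site condition in \cite{Matloff} and \cite[Theorem 6.1]{GLS}; see also
\cite{AV}. Hammond and Sheffield \cite{HS} use independent ancestral lines to
classify the compatible laws of \eqref{kern} when $|G|=2$ and every $P_{(k)}$
is the identity. What we add is the use of \eqref{step1} to dispense with the
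long-run behavior of the walks.

In Section \ref{irred} we define irreducibility and aperiodicity, derive a
positive column from them (Proposition \ref{column}), and show that they are
necessary for uniqueness (Proposition \ref{necessary}). Section \ref{main}
proves the main theorem of \cite{DP} (Theorem \ref{t1}) and the complete
characterization (Theorem \ref{t2}). Section \ref{countable} treats countable
alphabets. The simulation algorithms of \cite{DP} are not discussed.

\section{Irreducibility, periodicity and uniqueness}\label{irred}

A \emph{word} is a finite nonempty sequence $\mathbf a=(a_1,\ldots,a_l)$ of
elements of $\mathcal A$. Its \emph{depth}, weight and matrix are
$$
s(\mathbf a)=a_1+\cdots+a_l,\qquad
\theta_{\mathbf a}=\theta_{a_1}\cdots\theta_{a_l},\qquad
P_{\mathbf a}=P_{(a_l)}\cdots P_{(a_1)}.
$$
For $n\ge1$ we collect the finitely many words of depth $n$ into
$$
Q_n=\sum_{s(\mathbf a)=n}\theta_{\mathbf a}P_{\mathbf a},\qquad
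q_n=\sum_{s(\mathbf a)=n}\theta_{\mathbf a}.
$$
Every row of $Q_n$ has sum $q_n$. Concatenating words gives the entrywise
inequality
\begin{equation}\label{super}
Q_{n+n'}\ge Q_nQ_{n'}.
\end{equation}
Let $d=\gcd\mathcal A$. Recall that a nonempty set of positive integers closed
under addition contains all large multiples of its gcd. In particular
$q_n>0$ for all large multiples $n$ of $d$, while $Q_n=0$ if $d$ does not
divide $n$.

A state $j$ is \emph{accessible} from $i$ if $Q_n(i,j)>0$ for some $n\ge1$.
This is the usual notion of accessibility for $\hat P$, since $\hat P^l$ is
the sum of $\theta_{\mathbf a}P_{\mathbf a}$ over the words with $l$ letters.

\begin{definition}
The family $P_{(\cdot)}$ is \emph{irreducible} if $\hat P$ is irreducible, and
\emph{essentially irreducible} if $\hat P$ has exactly one closed
communicating class. A state $g$ is \emph{aperiodic} if the set
$S_g=\{n\ge1:Q_n(g,g)>0\}$ is nonempty and has gcd equal to $d$. A class is
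aperiodic if all its states are.
\end{definition}

These are the notions of \cite{DP}, where aperiodicity is defined after
dividing all lags by $d$. The uniqueness proof uses them only through the
following condition.

\medskip
\noindent\textbf{Condition (D).} There are $N\ge1$, $g_0\in G$ and
$\varepsilon>0$ such that $Q_N(i,g_0)\ge\varepsilon$ for all $i\in G$.

\begin{proposition}\label{column}
If $P_{(\cdot)}$ is essentially irreducible and its closed class is aperiodic,
then {\rm(D)} holds.
\end{proposition}

\begin{proof}
Take $g_0$ in the closed class. Since $G$ is finite, $g_0$ is accessible from
every $i$, say $Q_{n_i}(i,g_0)>0$, where $n_i$ is a multiple of $d$. By
\eqref{super} the set $S_{g_0}$ is closed under addition. So if $N$ is a large
multiple of $d$, then $N-n_i\in S_{g_0}$ for every $i$, and
$Q_N(i,g_0)\ge Q_{n_i}(i,g_0)\,Q_{N-n_i}(g_0,g_0)>0$.
\end{proof}

The next result is needed only for the converse direction in Theorem \ref{t2}.

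\begin{proposition}\label{necessary}
If uniqueness holds, then $P_{(\cdot)}$ is essentially irreducible and its
closed class is aperiodic.
\end{proposition}

\begin{proof}
Let $\lambda$ be the single-site marginal of the compatible law. Since
$\lambda\hat P=\lambda$, the support of $\lambda$ is closed for $\hat P$. It is
therefore enough to show that each $g$ with $\lambda(g)>0$ is accessible from
every state and is aperiodic.

Fix $i\in G$ and a positive multiple $e$ of $d$. For $n\in d\mathbb Z$ put
$$
B_n=\{j\in G:\ Q_t(i,j)>0\text{ for some }t\ge1\text{ with }t\equiv n\bmod e\}.
$$
This set is nonempty, because $q_t>0$ for all large multiples $t$ of $d$. If
$k\in\mathcal A$, $j\in B_{n-k}$ and $P_{(k)}(j,j')>0$, then $j'\in B_n$, by
\eqref{super} and $Q_k\ge\theta_kP_{(k)}$. Choose $\mathbf w$ with
$w_n\in B_n$ for all $n\in d\mathbb Z$. All lags are multiples of $d$, so
induction on $n$ gives $\mu^{r,\mathbf w}(X_n\in B_n)=1$ for all
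$n\in d\mathbb Z$. Letting $r\to-\infty$ we get $\lambda(B_d)=1$. Hence
$Q_t(i,g)>0$ for some $t\equiv d\bmod e$.

The choice $e=d$ shows that $g$ is accessible from every $i$, and in
particular that $S_g\neq\emptyset$. The choice $i=g$, $e=\gcd S_g$ gives a
multiple $t$ of $e$ with $t\equiv d\bmod e$, so that $e=d$.
\end{proof}

\section{Main results}\label{main}

The following statement contains \cite[Theorem 2]{DP}, which is the case where
the closed class is all of $G$.

\begin{theorem}\label{t1}
Let $p$ be an imitation kernel such that $P_{(\cdot)}$ is essentially
irreducible and its closed class is aperiodic. Then there is exactly one
compatible law $\mu$. It is stationary, its single-site marginal is the unique
invariant distribution $\hat\lambda$ of $\hat P$, and
$\mu^{r,\mathbf w}\to\mu$ weakly as $r\to-\infty$, for every $\mathbf w$.
\end{theorem}

The substance of the proof is the next lemma.

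\begin{lemma}\label{key}
Under {\rm(D)} there is at most one compatible law.
\end{lemma}

\begin{proof}
Let $\mu,\nu\in\mathcal G(p)$. A \emph{particle} is a pair $(n,f)$ formed by a
site $n\in\mathbb Z$ and a function $f:G\to[-1,1]$. For a list of particles
$x=((n_1,f_1),\ldots,(n_m,f_m))$ put
$$
H(x)=E_\mu\Big[\prod_{j=1}^mf_j(X_{n_j})\Big]
    -E_\nu\Big[\prod_{j=1}^mf_j(X_{n_j})\Big].
$$
This expression is linear in each $f_j$. We prove by induction on $m$ that it
always vanishes; taking indicator functions then gives $\mu=\nu$. The case
$m=0$ is trivial. Assume the claim for $m-1$. From now on all lists have $m$
particles, and we set $M=\sup_x|H(x)|\le2$. The function $H$ has two
properties.

\begin{itemize}
\item[(a)] $H(x)=0$ if two sites of $x$ coincide or if some $f_j$ is constant.
In both cases the product reduces to $m-1$ factors, up to a constant, and the
induction hypothesis applies.

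\item[(b)] If $n_j$ is strictly larger than all the other sites of $x$, then
by \eqref{compat}
$$
H(x)=\sum_{k\in\mathcal A}\theta_kH(x^{j,k}),
$$
where $x^{j,k}$ is the list $x$ with $(n_j,f_j)$ replaced by
$(n_j-k,P_{(k)}f_j)$.
\end{itemize}

Given $r\in\mathbb Z$, let a particle $(n,f)$ with $n>r$ jump to
$(n-k,P_{(k)}f)$ with probability $\theta_k$, and let it go on jumping until
its site is at most $r$. Run the particles of $x$ in this way
\emph{independently of each other}, even if they meet. Call $x^*$ the final
list and define
$$
\Phi_r(x)=E[H(x^*)].
$$
Clearly $|\Phi_r(x)|\le M$.

\medskip
\noindent\emph{Step 1. For all $r$ and $x$,}
\begin{equation}\label{step1}
|2H(x)-\Phi_r(x)|\le M.
\end{equation}
Fix $r$ and argue by induction on the largest site of $x$. If this site is at
most $r$, then $\Phi_r(x)=H(x)$ and \eqref{step1} holds. If two sites of $x$
coincide, then $H(x)=0$ by (a), and \eqref{step1} holds again. In the
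remaining case some site $n_j>r$ is strictly larger than the others.
Conditioning on the first jump of particle $j$ gives
$\Phi_r(x)=\sum_k\theta_k\Phi_r(x^{j,k})$. Together with (b), this shows that
$2H(x)-\Phi_r(x)$ is an average of the numbers
$2H(x^{j,k})-\Phi_r(x^{j,k})$. Each list $x^{j,k}$ has a smaller largest site
than $x$, so \eqref{step1} follows.

\medskip
\noindent\emph{Step 2. For all $x$, and $r=n_1-N$,}
\begin{equation}\label{step2}
|\Phi_r(x)|\le(1-\varepsilon)M.
\end{equation}
Condition on the final list $y$ of the particles $2,\ldots,m$, which is
independent of the first particle. The first particle stops exactly at $r$
when its jumps form a word $\mathbf a$ of depth $N$. Each such word has
probability $\theta_{\mathbf a}$ and turns $f_1$ into $P_{\mathbf a}f_1$. By
linearity and (a), these outcomes contribute
$$
\sum_{s(\mathbf a)=N}\theta_{\mathbf a}H\big((r,P_{\mathbf a}f_1),y\big)
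=H\big((r,Q_Nf_1),y\big)
=H\big((r,Q_Nf_1-\varepsilon f_1(g_0)),y\big)
$$
to the conditional expectation. By (D), subtracting $\varepsilon$ from each
entry in column $g_0$ of $Q_N$ leaves a nonnegative matrix with row sums
$q_N-\varepsilon$. Hence $|Q_Nf_1-\varepsilon f_1(g_0)|\le q_N-\varepsilon$
everywhere on $G$, and the contribution above is at most
$(q_N-\varepsilon)M$ in absolute value. The other outcomes have total
probability $1-q_N$ and contribute at most $(1-q_N)M$ in absolute value.
Adding the two bounds and averaging over $y$ proves \eqref{step2}.

\medskip
By \eqref{step1} and \eqref{step2}, $2|H(x)|\le(2-\varepsilon)M$ for every
$x$. Taking the supremum over $x$ gives $M=0$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Proposition \ref{column} and Lemma \ref{key} show that there is at most one
compatible law. We saw in Section \ref{intro} that one exists, and that a
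unique compatible law is stationary, is the limit of $\mu^{r,\mathbf w}$, and
has a $\hat P$-invariant single-site marginal. Finally, a finite stochastic
matrix with one closed class has only one invariant distribution.
\end{proof}

\begin{rem}
The factor $2$ in \eqref{step1} can be explained as follows. Let $\pi$ be the
probability that the trajectories of two particles have a site in common. The
induction of Step 1 also shows that $H(x)$ is the expectation of $H(x^*)$
restricted to the complementary event. Thus $|H(x)|\le(1-\pi)M$ and
$|H(x)-\Phi_r(x)|\le\pi M$. The first bound is useful when the walks are
likely to meet, and the second when they are not. Their sum yields
\eqref{step1}, in which $\pi$ has cancelled.
\end{rem}

We can now state the complete characterization, whose first two conditions
form \cite[Theorem 4]{DP}.

\begin{theorem}\label{t2}
For an imitation kernel on a finite alphabet the following are equivalent:
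\begin{itemize}
\item[1.] uniqueness holds;
\item[2.] $P_{(\cdot)}$ is essentially irreducible and its closed class is
aperiodic;
\item[3.] condition {\rm(D)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{necessary} gives $1\Rightarrow2$, and Proposition
\ref{column} gives $2\Rightarrow3$. Lemma \ref{key} gives $3\Rightarrow1$,
since $\mathcal G(p)\neq\emptyset$.
\end{proof}

\section{The case of a countable alphabet}\label{countable}

Now let $G$ be countable. Hypothesis D of \cite{DP} asks for a state $g_0$ and
words $\mathbf b_i$, $i\in G$, of a common depth $N$, such that
$\inf_iP_{\mathbf b_i}(i,g_0)>0$. There are only finitely many words of depth
$N$, so this implies (D). The following result therefore contains the
existence and uniqueness assertions of \cite[Theorem 7]{DP}.

\begin{theorem}
If $G$ is countable and {\rm(D)} holds, there is exactly one compatible law.
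\end{theorem}

\begin{proof}
The proof of Lemma \ref{key} does not use the finiteness of $G$, so only
existence remains. A word of depth $N$ has at most $N$ letters, hence the
stochastic matrix $\bar P=N^{-1}\sum_{l=1}^N\hat P^l$ satisfies
$\bar P(i,g_0)\ge\varepsilon/N$ for all $i$. It is therefore a strict
contraction in total variation and has a unique invariant distribution
$\lambda$. Since $\bar P$ commutes with $\hat P$, the distribution
$\lambda\hat P$ is also $\bar P$-invariant, so $\lambda\hat P=\lambda$.

Let $\mu^r$ be the average of $\mu^{r,\mathbf w}$ over a configuration
$\mathbf w$ with independent entries of law $\lambda$. By \eqref{compat} with
$F=1$ and induction on $n>r$, every $X_n$ has law $\lambda$ under $\mu^r$. The
family $(\mu^r)$ is thus tight, and any limit point as $r\to-\infty$
satisfies \eqref{compat} for all $n$.
\end{proof}

\end{document}
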